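\documentclass[letterpaper,10pt,journal,onecolumn,final]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\zeq}{z^{\mathrm{eq}}}
\newcommand{\Mix}{\operatorname{Mix}}
\newcommand{\bV}{\bar V}
\newcommand{\tx}{\tilde x}

\title{The Price of Decentralization: An Optimal Black-Box\\ Framework for Distributed Optimization and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how much a centralized algorithm must slow down when its aggregator is replaced by a peer-to-peer network. The algorithm is arbitrary, provided that its updates are $L$-Lipschitz. No convexity, monotonicity, stability or convergence is assumed. Suppose that the network halves disagreement in $\tau$ rounds, that aggregates are needed to $k$ bits, and that each agent may evaluate its update $m$ times per centralized step. Then the worst-case number of rounds per step is $\Theta(\tau(\log L+k/m))$. The upper bound comes from a scheme in which the agents run consensus on predicted future aggregates. The lower bound holds for all randomized protocols, with messages of any length. In particular, $T$ steps of any such algorithm can be reproduced to accuracy $\varepsilon$ in $O(\tau(T\log L+\log(1/\varepsilon)))$ rounds, whereas a bounded number of evaluations per step forces $\Omega(\tau T^2)$ rounds. A finite-memory form of the scheme preserves linear, accelerated and nonconvex rates, with a slowdown independent of the conditioning of the problem. On fixed graphs, messages of $O(k)$ bits per coordinate suffice on average.
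\end{abstract}

\section{Introduction}

Many distributed methods for optimization and games imitate a centralized method, with a consensus protocol in place of the unit that computes averages. Carnevale, Mimmo and Notarstefano~\cite{cmn} made this into a design procedure. They damp the centralized update by a factor $\delta$ and show, by singular perturbations, that convergence survives for small $\delta$ if the method has a suitable Lyapunov function. Their simulations lead them to suggest that some loss of speed is inherent in this architecture. The recent work~\cite{cbsnc} gives an explicit admissible $\delta$. For Lipschitz constants of order one, it is proportional to the contraction margins of both the consensus scheme and the centralized method, so the guaranteed slowdown grows with the condition number. General constructions are also known for linear time-invariant methods~\cite{vsl} and for linearly regular quasi-nonexpansive maps~\cite{dot}.

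The other general approach runs an inner consensus loop at every step~\cite{jxm,rogozin,mudag}. Its length is the mixing time of the network multiplied by a logarithm of the accuracy~\cite{rogozin} or of the condition number~\cite{mudag}. Methods without such a factor, and matching lower bounds, are known for particular problem classes~\cite{scaman,ksr,kgrg}, each with its own analysis. These results leave two questions open. Which centralized algorithms can a network execute, and what is the least possible slowdown?

Our main contribution answers both questions in the black-box model, where the agents can only evaluate their local maps. Every algorithm with $L$-Lipschitz updates can be executed, and the optimal number of rounds per step is
\begin{equation}\label{eq:price}
\Theta\Big(\tau\Big(\log L+\frac km\Big)\Big).
\end{equation}
Here $\tau$ is the number of rounds needed to halve disagreement, $2^{-k}$ is the error allowed in each aggregate, and $m$ is the number of local evaluations per step (Theorems~\ref{th:main} and~\ref{th:lower}). Thus a slowdown of order $\tau\log L$ is unavoidable for every architecture. The extra logarithm of the inner loop is unavoidable too when $m$ is bounded, and it disappears when $m$ is of order $k$. If each evaluation is charged one round, as in~\cite{cmn}, the optimal slowdown is $\Theta(\tau\log L+\sqrt{\tau k})$, compared with $\tau k$ for the inner loop.

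The scheme attaining~\eqref{eq:price} can reproduce the centralized trajectory itself, even an unstable one, in a number of rounds linear in its length. Finite-time guarantees of the centralized method therefore transfer without a new analysis. Over an infinite horizon, a fixed amount of memory preserves linear rates and the descent guarantee assumed in~\cite{cmn}, at $O(\tau\log L)$ rounds per step (Theorem~\ref{th:rates}). On fixed graphs, the rounds are saved without making the average message longer than a constant number of $k$-bit vectors (Theorem~\ref{th:bits}). To our knowledge, neither this general reduction nor the lower bound $\tau k/m$ was known.

Several ingredients are borrowed. Refining a whole piece of trajectory at once, and measuring the error in an exponentially weighted norm, is the method of waveform relaxation~\cite{wr}; see also the parareal method~\cite{parareal} and sliding-window Picard iteration~\cite{shih}. Applying the first step of an unconverged prediction and reusing the rest comes from real-time predictive control~\cite{diehl}. Working on successive operations at different precisions is the principle of on-line arithmetic~\cite{online}. Our lower bound combines the placement of data at distant agents~\cite{scaman} with randomly hidden directions~\cite{woodworth}. The two-dimensional construction that yields the term $k/m$ appears to be new.

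Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:design} gives the design and its guarantees, and Section~\ref{sec:lower} proves that it is optimal. Section~\ref{sec:block} supplies a consensus block with short messages. Section~\ref{sec:app} works out an example. Two auxiliary lemmas are in the Appendix.

\paragraph*{Notation}
The Euclidean norm is $|\cdot|$. For a stacked vector $y=(y_1,\dots,y_N)$ we set $\norm{y}^2:=\frac1N\sum_i|y_i|^2$. Inner products and gradients on stacked spaces refer to this norm. The vector $Jy$ has every block equal to $\frac1N\sum_iy_i$, and $\Pi:=I-J$. Both $J$ and $\Pi$ are orthogonal projections. Logarithms are in base two. Constants in $O$, $\Omega$ and $\Theta$ are absolute.

\section{Problem Formulation and Preliminaries}\label{sec:problem}

\subsubsection*{Centralized Meta-Algorithm}
Agent $i\in\{1,\dots,N\}$ has a state $x_i^t$ and private maps $g_i^t$ and $\varphi_i^t$, the latter with values in $\R^d$. With an aggregator, the agents would run
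\begin{equation}\label{eq:central}
x_i^{t+1}=g_i^t\Big(x_i^t,\frac1N\sum_{l=1}^N\varphi_l^t(x_l^t)\Big).
\end{equation}
In stacked form this is $x^{t+1}=G^t(x^t)$, where $G^t(x):=g^t(x,J\varphi^t(x))$. We write $\tx^t$ for the exact trajectory from the given initial state $x^0$.

\begin{assumption}[Lipschitz updates]\label{ass:lip}
There are a set $\cS\ni x^0$ and $L\ge2$ such that, for all $t$, all $x,x'\in\cS$ and all $v,v'\in\R^{Nd}$, we have $g^t(x,v)\in\cS$ and
\[
\norm{g^t(x,v)-g^t(x',v')}\le L(\norm{x-x'}+\norm{v-v'}),\qquad
\norm{\varphi^t(x)-\varphi^t(x')}\le L\norm{x-x'}.
\]
\end{assumption}

We set $a:=2L^2$. Since $L+L^2\le a$, each $G^t$ is $a$-Lipschitz on $\cS$.

\begin{remark}
An iteration with $p$ nested averages is written as $p$ consecutive steps of~\eqref{eq:central}, with the intermediate averages stored in the state. The methods of~\cite[Sec.~IV]{cmn} for consensus, constraint-coupled and aggregative optimization, and for aggregative games, all have this form with $p\le2$. Time dependence allows step size and momentum schedules. It also covers randomized methods, by conditioning on the samples, provided that a sample can be used at several points.
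\end{remark}

\subsubsection*{Network}
Communication takes place in synchronous rounds. In each round, agents send messages along the edges of a graph, which may be directed and may change from round to round.

\begin{assumption}[Halving time]\label{ass:net}
There is a distributed routine of $\tau$ rounds that, started at any round on any input $y$, returns $y'$ with $Jy'=Jy$ and $\norm{\Pi y'}\le\frac12\norm{\Pi y}$.
\end{assumption}

For doubly stochastic weights with second singular value at most $\sigma<1$ in every round, plain averaging gives $\tau=\lceil1/(1-\sigma)\rceil$. By a \emph{fixed graph} we mean a connected undirected graph with a symmetric stochastic weight matrix $0\preceq W\preceq I$. We then write $1/\chi$ for the spectral gap of $W$. Lemma~\ref{lem:block} gives $\tau=\lceil16\sqrt\chi\rceil$ in this case. Several inputs can be processed in the same rounds by concatenating messages.

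\subsubsection*{Goal}
The agents have to run~\eqref{eq:central} with accurate aggregates, in the following sense.

\begin{definition}
An \emph{$\eta$-execution} of length $T$ is a sequence $x^0,\dots,x^T$ such that
\begin{equation}\label{eq:exec}
x^{t+1}=g^t\big(x^t,J\varphi^t(x^t)+e^t\big),\qquad\norm{e^t}\le\eta,\qquad 0\le t<T.
\end{equation}
\end{definition}

Agent $i$ must output its own components. Since $\norm{x^{t+1}-\tx^{t+1}}\le a\norm{x^t-\tx^t}+L\eta$ and $L\le a-1$, every $\eta$-execution satisfies
\begin{equation}\label{eq:forward}
\norm{x^t-\tx^t}\le a^t\eta.
\end{equation}
We count rounds and \emph{evaluations}. An evaluation by agent $i$ is one call to some $\varphi_i^t$ together with one call to $g_i^t$.

\section{From Centralized to Distributed Algorithms:\\ Design and Guarantees}\label{sec:design}

\subsection{Double-Loop Baseline}

If $\norm{\varphi^t}\le1$, then $k$ halvings per step give a $2^{-k}$-execution in $\tau kT$ rounds. To guarantee the final state through~\eqref{eq:forward}, one needs $k$ of order $T\log L$, so the cost is quadratic in $T$.

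A standard refinement estimates the aggregate by $\varphi_i(x_i)+z_i$, where the zero-mean offset $z$ is carried from step to step~\cite{kia,cmn}. The ideal offset is $-\Pi\varphi(x)$. It moves whenever $x$ does, so the precision gained at one step is largely lost at the next. Damping and inner loops are two ways of compensating for this motion.

\subsection{Look-Ahead Distributed Meta-Algorithm}

We instead predict the motion. Agent $i$ keeps offsets $z_{i,0},\dots,z_{i,w-1}\in\R^d$ for the next $w$ steps. It uses them to simulate those steps locally, and the network improves all $w$ offsets at once. Each offset is thus refined during $w$ consecutive steps before it is used.

Fix integers $w\ge p\ge1$ and $q\ge q_0:=\lceil\log(128L^4)\rceil$. The integer $p$ is the period of the maps in Theorem~\ref{th:rates}, and $p=1$ otherwise. Set
\begin{equation}\label{eq:constants}
\lambda:=2^{-q},\qquad\gamma:=4L^2\lambda,\qquad\text{so that}\qquad
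a^2\lambda\le\tfrac1{32},\qquad\gamma^2\le\tfrac\lambda8 .
\end{equation}
Let $\Mix$ denote $q$ successive halvings. It takes $q\tau$ rounds, preserves the average, and multiplies the disagreement by at most $\lambda$.

\begin{algorithm}
\caption{Look-Ahead Meta-Algorithm (Agent $i$)}\label{alg}
\begin{algorithmic}
\Procedure{Sweep}{$t$}
\State $\xi_{i,0}\gets x_i^t$
\For{$j=0,\dots,w-1$}\Comment{no communication}
\State $u_{i,j}\gets\varphi_i^{t+j}(\xi_{i,j})$,\quad $\xi_{i,j+1}\gets g_i^{t+j}(\xi_{i,j},u_{i,j}+z_{i,j})$
\EndFor
\State $z_{i,j}\gets[\Mix(u_j+z_j)]_i-u_{i,j}$ for all $j$ in parallel\Comment{$q\tau$ rounds}
\EndProcedure
\State $z_{i,j}\gets0$ for all $j$; run \Call{Sweep}{$0$} $2w$ times\Comment{warm-up}
\For{$t=0,1,\dots$}
\State run \Call{Sweep}{$t$} twice
\State $x_i^{t+1}\gets g_i^t(x_i^t,\varphi_i^t(x_i^t)+z_{i,0})$\Comment{commit}
\State $(z_{i,0},\dots,z_{i,w-1})\gets(z_{i,1},\dots,z_{i,w-1},z_{i,w-p})$\Comment{shift}
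\EndFor
\end{algorithmic}
\end{algorithm}

The scheme is Algorithm~\ref{alg}, where $u_j$, $z_j$ and $\xi_j$ denote the vectors stacked over the agents. For $w=1$ it is the warm-started double loop.

For the analysis, let $X_j(t,x):=G^{t+j-1}\circ\dots\circ G^t(x)$, with $X_0(t,x):=x$. The ideal offsets and the tracking error are
\[
\zeq_j(t,x):=-\Pi\varphi^{t+j}(X_j(t,x)),\qquad
V:=\max_{0\le j<w}\lambda^j\norm{z_j-\zeq_j(t,x^t)}.
\]
The map $\zeq_j(t,\cdot)$ is $La^j$-Lipschitz on $\cS$, and
\begin{equation}\label{eq:invariance}
\zeq_j(t+1,G^t(x))=\zeq_{j+1}(t,x).
\end{equation}
This identity is what replaces timescale separation. A full, undamped step only shifts the ideal offsets. The one new offset enters at the far end of the window, where its weight is $\lambda^{w-1}$.

\begin{lemma}[Sweep]\label{lem:sweep}
Suppose that $Jz_j=0$ for all $j$ and $V\le\bV$ before a sweep. Let $c_j:=J\varphi^{t+j}(X_j(t,x^t))$. Then
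\begin{equation}\label{eq:input}
\norm{u_j+z_j-c_j}\le\Delta_j:=2\lambda^{-j}\bV .
\end{equation}
After the sweep, $Jz_j=0$ for all $j$ and $V\le\gamma\bV$.
\end{lemma}
\begin{proof}
We omit the arguments $(t,x^t)$ and set $\tilde u_j:=\varphi^{t+j}(X_j)$. Then $c_j=\tilde u_j+\zeq_j$ and $X_{j+1}=g^{t+j}(X_j,\tilde u_j+\zeq_j)$. Assumption~\ref{ass:lip} gives
\[
\norm{\xi_{j+1}-X_{j+1}}\le a\norm{\xi_j-X_j}+L\lambda^{-j}\bV .
\]
Since $\xi_0=X_0$ and $a\lambda\le\frac12$, induction yields $\lambda^j\norm{\xi_j-X_j}\le2L\lambda\bV$. Hence
\begin{equation}\label{eq:u}
\lambda^j\norm{u_j-\tilde u_j}\le2L^2\lambda\bV\le\bV .
\end{equation}
As $u_j+z_j-c_j=(u_j-\tilde u_j)+(z_j-\zeq_j)$, this proves~\eqref{eq:input}. Because $\Pi c_j=0$, the vector $y_j:=\Mix(u_j+z_j)$ satisfies
\begin{equation}\label{eq:mix}
Jy_j=Ju_j,\qquad\norm{\Pi y_j}\le\lambda\Delta_j .
\end{equation}
The new offset $y_j-u_j$ therefore has zero mean, and its difference from $\zeq_j$ is $\Pi y_j-\Pi(u_j-\tilde u_j)$. By~\eqref{eq:u} and~\eqref{eq:mix}, the new value of $V$ is at most $(2\lambda+2L^2\lambda)\bV\le\gamma\bV$.
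\end{proof}

\begin{lemma}[Commit and shift]\label{lem:shift}
Suppose that $V\le\bV$ before the commit at step $t$. Then this step has the form~\eqref{eq:exec} with $\norm{e^t}\le\bV$. After the shift, the error with respect to $(t+1,x^{t+1})$ satisfies
\[
V\le\frac{2\bV}\lambda+\lambda^{w-1}H^t(x^t),\qquad
H^t(x):=\norm{\zeq_w(t,x)-\zeq_{w-p}(t,x)}.
\]
\end{lemma}
\begin{proof}
The commit has $e^t=z_0-\zeq_0(t,x^t)$. This proves the first claim and gives $\norm{x^{t+1}-G^t(x^t)}\le L\bV$.

First compare the shifted offsets with $\zeq_j(t+1,G^t(x^t))$. By~\eqref{eq:invariance}, the weighted error is at most $\bV/\lambda$ in positions $j\le w-2$. In position $w-1$ it is at most $\lambda^{p-1}\bV+\lambda^{w-1}H^t(x^t)$. Replacing $G^t(x^t)$ by $x^{t+1}$ adds at most $\lambda^j\cdot La^j\cdot L\bV\le L^2\bV\le\bV/\lambda$ in position $j$.
\end{proof}

The offsets start at zero, so they always have zero mean. Let $E_t$ be the value of $V$ just before the commit at step $t$. The two lemmas and $\gamma^2\le\lambda/8$ give
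\begin{equation}\label{eq:E}
\norm{e^t}\le E_t,\qquad
E_{t+1}\le\frac14E_t+\frac{\lambda^w}8H^t(x^t),\qquad
E_0\le\lambda^w\max_{0\le j<w}\lambda^j\norm{\varphi^j(\tx^j)}.
\end{equation}
The forcing term is exponentially small in $w$, while the number of rounds per step, $2q\tau$, does not depend on $w$.

\begin{theorem}[Execution of arbitrary algorithms]\label{th:main}
Let Assumptions~\ref{ass:lip} and~\ref{ass:net} hold, and let $T\ge1$.
\begin{enumerate}
\item[(a)] Suppose that $\norm{\varphi^t(x)}\le1$ on $\cS$, and let $k,m\ge1$ be integers. With $q=\max\{q_0,\lceil k/m\rceil\}$ and $w=\lceil k/q\rceil$, Algorithm~\ref{alg} computes a $2^{-k}$-execution of length $T$. It uses at most $5mT$ evaluations per agent and
\[
O\big(\tau T(\log L+k/m)+\tau k\big)\quad\text{rounds}.
\]
\item[(b)] Let $B\ge\max_{t<T}\norm{\varphi^t(\tx^t)}$ and $0<\varepsilon\le B$. With $q=q_0$ and $w=T+1+\lceil\log(B/\varepsilon)/q\rceil$, Algorithm~\ref{alg} achieves $\max_{t\le T}\norm{x^t-\tx^t}\le\varepsilon$. It uses at most $5wT$ evaluations per agent and
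\[
O\big(\tau(T\log L+\log(B/\varepsilon))\big)\quad\text{rounds}.
\]
\end{enumerate}
In both cases the algorithm is run with $p=1$, and with $\varphi^t:=0$ and $g^t(x,v):=x$ for $t\ge T$.
\end{theorem}
\begin{proof}
There are $2(T+w)$ sweeps, hence $2(T+w)q\tau$ rounds. The maps with $t\ge T$ need no evaluation, so an agent makes at most $2(T+w)\min\{T,w\}+T\le5wT$ evaluations. In (a) we have $w\le m$ and $wq\le k+q$. This gives all the stated costs.

In (a), $H^t\le2$ and $E_0\le\lambda^w$. By~\eqref{eq:E} and induction, $E_t\le\lambda^w\le2^{-k}$.

In (b), $t+w-1\ge T$ for all $t\ge0$, so $H^t=0$. Hence $E_t\le\lambda^wB$, and~\eqref{eq:forward} gives $\norm{x^t-\tx^t}\le a^T\lambda^wB\le\lambda^{w-T}B\le\varepsilon$.
\end{proof}

\subsection{Convergence Rates with a Fixed Window}

In Theorem~\ref{th:main}(b) the window grows with $T$, because the centralized method may be unstable. For a stable method a fixed window is enough, and the convergence is exact.

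Suppose that $g^t$ and $\varphi^t$ have period $p$ in $t$. Let $G:=G^{p-1}\circ\dots\circ G^0$ be one full iteration, and let $y^n:=x^{np}$.

\begin{theorem}[Preservation of rates]\label{th:rates}
Let Assumptions~\ref{ass:lip} and~\ref{ass:net} hold, and run Algorithm~\ref{alg} with $q=q_0$ and $w\ge p$, so that each iteration takes $2pq_0\tau=O(p\tau\log L)$ rounds. Set $\nu:=32^{-w}$.
\begin{enumerate}
\item[(a)] Let $U$ be $K$-Lipschitz on $\cS$, with $\norm{G(x)-x}\le U(x)$ and $U(G(x))\le\rho U(x)$ for some $\rho\in[\frac12,1)$. Then
\[
U(y^n)\le(\rho+13Ka^p\nu)^n\,\big(U(x^0)+12Ka^pE_0\big).
\]
In particular, a window $w=O(p\log L+\log(2+K/(1-\rho)))$ gives the rate $(1+\rho)/2$.
\item[(b)] Suppose that the $n$-fold iterate of $G$ satisfies $\norm{G^{\circ n}(x)-x^\star}\le C_0\rho_0^n\norm{x-x^\star}$ for all $x\in\cS$ and $n\ge0$. For every $\rho'\in(\max\{\rho_0,\frac12\},1)$, there is a finite $w$ for which $(\rho')^{-n}\norm{y^n-x^\star}$ is bounded.
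\item[(c)] Suppose that the descent conditions of~\cite[Assumption~2]{cmn} hold. Namely, $\cS$ is convex, $\Phi$ is bounded below and has a $c_3$-Lipschitz gradient on $\cS$, and on $\cS$
\begin{gather*}
\ip{\nabla\Phi(x)}{G(x)-x}+\tfrac{c_3}2\norm{G(x)-x}^2\le-c_1D(x)^2,\\
\norm{\nabla\Phi(x)}\le c_2D(x),\qquad\norm{G(x)-x}\le c_4D(x),
\end{gather*}
with $c_1,\dots,c_4>0$. Let $C:=a^{2p}\big((c_2+c_3c_4)^2/c_1+c_3/2\big)$. If $80Cc_4^2\nu^2\le c_1$, then
\[
\frac{c_1}2\sum_{n\ge0}D(y^n)^2\le\Phi(x^0)-\inf_{\cS}\Phi+12CE_0^2 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Set $r_n:=\norm{G(y^n)-y^n}$, $F_n:=E_{np}$ and $\zeta_n:=\norm{y^{n+1}-G(y^n)}$. We first show that
\begin{equation}\label{eq:block}
\zeta_n\le a^p(2F_n+\nu r_n),\qquad F_{n+1}\le\tfrac13F_n+\nu r_n .
\end{equation}
Fix $n$, and let $M:=\max_{0\le l<p}E_{np+l}$ and $X_l:=X_l(np,y^n)$. As in~\eqref{eq:forward}, $\norm{x^{np+l}-X_l}\le a^lM$ for $0\le l\le p$. In particular $\zeta_n\le a^pM$.

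Periodicity gives $\norm{X_{l+p}-X_l}\le a^lr_n$ for all $l\ge0$, and hence $H^{np+l}(X_l)\le La^{l+w-p}r_n$. Moreover, each $H^t$ is $2La^w$-Lipschitz. For $0\le l<p$ we obtain
\[
\lambda^wH^{np+l}(x^{np+l})\le\lambda^wa^{w+p}(r_n+M)\le\nu(r_n+M),
\]
where we used $2L\le a$, $p\le w$ and~\eqref{eq:constants}. By~\eqref{eq:E},
\[
E_{np+l}\le\tfrac14F_n+\tfrac\nu6(r_n+M),\qquad1\le l\le p.
\]
It follows that $M\le F_n+\frac\nu6(r_n+M)$, so $M\le2F_n+\nu r_n$. Substituting this bound in the case $l=p$, and using $\nu\le\frac1{32}$, proves~\eqref{eq:block}.

(a) We have $U(y^{n+1})\le\rho U(y^n)+K\zeta_n$ and $r_n\le U(y^n)$. Let $Z_n:=U(y^n)+12Ka^pF_n$. By~\eqref{eq:block} and $\rho\ge\frac12$,
\[
Z_{n+1}\le(\rho+13Ka^p\nu)U(y^n)+6Ka^pF_n\le(\rho+13Ka^p\nu)Z_n .
\]

(b) Choose $\rho$ with $\max\{\rho_0,\frac12\}<\rho<\rho'$, and let $U(x):=2\sup_{n\ge0}\rho^{-n}\norm{G^{\circ n}(x)-x^\star}$. Once $C_0(\rho_0/\rho)^n\le1$, the $n$th term is at most the term $n=0$. So $U$ is a maximum of finitely many Lipschitz functions. It satisfies the hypotheses of (a), and $U(x)\ge\norm{x-x^\star}$. Take $w$ such that $\rho+13Ka^p\nu\le\rho'$.

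(c) Write $D_n:=D(y^n)$. The descent lemma and Young's inequality give
\[
\Phi(y^{n+1})-\Phi(y^n)\le-c_1D_n^2+(c_2+c_3c_4)D_n\zeta_n+\tfrac{c_3}2\zeta_n^2
\le-\tfrac34c_1D_n^2+Ca^{-2p}\zeta_n^2 .
\]
By~\eqref{eq:block}, $F_{n+1}^2\le\frac13F_n^2+\frac32\nu^2r_n^2$. Summing over any initial segment of indices, we get $\sum F_n^2\le\frac32E_0^2+\frac94\nu^2\sum r_n^2$. Therefore
\[
a^{-2p}\sum\zeta_n^2\le8\sum F_n^2+2\nu^2\sum r_n^2\le12E_0^2+20\nu^2c_4^2\sum D_n^2 .
\]
Sum the inequality for $\Phi$ and use $20Cc_4^2\nu^2\le c_1/4$.
\end{proof}

Part (c) is the centralized bound up to a factor of two and the warm-up error. In all three parts, the conditioning of the problem affects the window, and hence the local work, but not the number of rounds per iteration.

\section{Fundamental Limits of Decentralization}\label{sec:lower}

We now allow any \emph{protocol}. The agents know the whole graph sequence, the maps $g_i^t$ and the state $x^0$. They share random bits, have unlimited memory and computing power, and may send messages of any length. The only restriction is that the maps $\varphi_i^t$ are accessed through queries by agent $i$, who makes at most $mT$ queries in total. The protocol must succeed with probability at least $\frac12$ on every algorithm of the given dimensions that satisfies Assumption~\ref{ass:lip} and $\norm{\varphi^t}\le1$.

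\begin{theorem}[Lower bounds]\label{th:lower}
Let $L\ge32$, and let $\tau\ge112$, $m\ge1$ and $T\ge16$ be integers. In each of the following cases there are dimensions and a network satisfying Assumption~\ref{ass:net} for which the bound holds for every protocol.
\begin{enumerate}
\item[(a)] If $k\ge2\log L$, computing a $2^{-k}$-execution of length $T$ takes $\Omega(\tau T(\log L+k/m))$ rounds.
\item[(b)] If $T\ge72m$, computing a single vector $x^T$ with $\norm{x^T-\tx^T}\le\frac18$ takes $\Omega(\tau T^2/m)$ rounds.
\end{enumerate}
A fixed graph with $\lceil16\sqrt\chi\rceil\le\tau$ gives the term $\tau T\log L$ if $k\ge2\log(L\tau)$, the term $\tau Tk/m$ if $k\ge12m\log\tau$, and the bound in (b) if $T\ge24m\log\tau$.
\end{theorem}

The hard algorithms are built from \emph{circuits}. A circuit is a finite set of nodes. Each node $v$ has a level in $\{1,\dots,T\}$, a nonempty set $O_v$ of agents called its owners, an amplitude $\alpha_v>0$, and a set of parents in the preceding level. We require that $\sum\alpha_v^2\le1$ within each level, and that level $T$ consist of one node, the \emph{last node}. The least amplitude is $\alpha_{\min}$.

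Give each node its own block of $n_0$ coordinates of $\R^d$. Let $\omega_v$ be a coordinate vector drawn uniformly from the block of $v$, independently for different nodes. Let $P$ be the projection onto the unit ball, and let $\psi(\theta):=\min\{1,\max\{0,4\theta-1\}\}$. The algorithm of the circuit has $x_i^0=0\in\R^d$, each $g_i^t$ returns its second argument, and
\begin{equation}\label{eq:hard}
\varphi_i^t(x):=\sum_{v\text{ at level }t+1,\ i\in O_v}\frac{N\alpha_v}{|O_v|}
\Big(\min_{u\text{ parent of }v}\psi\big(\omega_u^\top Px/\alpha_u\big)\Big)\,\omega_v ,
\end{equation}
where an empty minimum equals one.

A point $x$ \emph{touches} $u$ if $\omega_u^\top Px>\alpha_u/4$. A query to $\varphi_i^t$ \emph{opens} $v$ if $v$ is at level $t+1$, $i\in O_v$, and the query point touches every parent of $v$. A query \emph{precedes} another query or an output if the same agent made it earlier, or if the graph sequence allows a chain of messages from the first to the second. A run is \emph{regular} if, for every node $u$, each query and each final output $x_i^T$ that touches $u$ is preceded by a query that opens $u$. By Lemma~\ref{lem:regular} in the Appendix, runs are regular with probability at least $\frac34$ when $n_0$ is large.

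\begin{proof}[Proof of Theorem~\ref{th:lower}]
\emph{Step 1: networks.}
Let $s:=\lfloor\tau/112\rfloor$, and let $h\ge3$ be an integer to be chosen. Lemma~\ref{lem:net} gives a periodic network with $N<2^h$ and a fixed graph with $N<s2^h$. Both have disjoint sets of agents $\cA$ and $\cB$ with $|\cA|\ge2^{-h}N$ and $|\cB|\ge N/2$. Every chain of messages between these sets takes at least $r:=(h-2)s$ rounds.

\emph{Step 2: consequences of success.}
Let $\bar x^t:=\sum_{v\text{ at level }t}\alpha_v\omega_v$, so that $P\bar x^t=\bar x^t$. Suppose that $|x_i^t-\bar x^t|\le\alpha_{\min}/2$ for all $i$. Then every $\psi$ in~\eqref{eq:hard} equals one, and the average of the $\varphi_i^t(x_i^t)$ is $\bar x^{t+1}$. In particular $\tx_i^t=\bar x^t$ for all $i$ and $t$. Now assume that
\begin{equation}\label{eq:precision}
\sqrt N\,2^{-k}\le\alpha_{\min}/2 .
\end{equation}
Since $|e_i^t|\le\sqrt N\norm{e^t}$, induction shows that every $2^{-k}$-execution has $|x_i^t-\bar x^t|\le\alpha_{\min}/2$. Its final states therefore touch the last node. Similarly, if the last node has amplitude $\frac14$ and $\norm{x^T-\tx^T}\le\frac18$, then some $x_i^T$ touches it.

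Consider a protocol with $S$ rounds in either situation. Since $\frac12+\frac34>1$, some run is both successful and regular. Fix such a run. In it, the last node and all its ancestors are opened. Let $\theta(v)\in[0,S]$ be the number of rounds completed when $v$ is first opened. If $u$ is a parent of an opened node $v$, regularity gives $\theta(v)\ge\theta(u)$. It gives $\theta(v)\ge\theta(u)+r$ if one of the two owner sets lies in $\cA$ and the other in $\cB$.

\emph{Step 3: the term $\log L$.}
Take $h:=\lfloor\log L\rfloor-2$. Use a chain of $T$ nodes of amplitude $|\cA|/N$, owned alternately by $\cA$ and $\cB$. Then $|\varphi_i^t|\le1$, and $\varphi_i^t$ has Lipschitz constant at most $4N/|\cA|\le2^{h+2}\le L$. Condition~\eqref{eq:precision} holds if $k\ge h+1+\frac12\log N$. This follows from $k\ge2\log L$ on the periodic network, and from $k\ge2\log(L\tau)$ on the fixed graph. Hence $S\ge(T-1)r=\Omega(\tau T\log L)$.

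\emph{Step 4: a circuit with many scales.}
Fix one agent $o\in\cA$, and let $T':=\lceil T/2\rceil$. At each level $t\le T'$, place nodes $b(t,j)$, $0\le j\le4m$, owned by $\cB$, and nodes $f(t,j)$, $1\le j\le4m$, owned by $\{o\}$. Nodes with index $j$ have amplitude $N^{-j}/4$. The parents are as follows.
\begin{itemize}
\item The parents of $b(t+1,j)$ are $b(t,j)$ and, if $j\ge1$, $f(t,j)$.
\item The parents of $f(t+1,j)$ are $b(t,0),\dots,b(t,j-1)$.
\end{itemize}
Levels $T'+1,\dots,T$ hold a chain owned by $\cB$. Its first node has all the $b(T',j)$ as parents and has amplitude $\alpha_{\min}=N^{-4m}/4$. The amplitude then doubles from each node to the next, capped at $\frac14$.

These maps are admissible. Summing geometric series gives $|\varphi_i^t|\le1$ and $\sum\alpha_v^2\le1$ in each level. For $i\in\cB$, each $b$-coordinate of $\varphi_i^t$ is $8$-Lipschitz in the parent coordinates of $Px$, and different $b$-nodes have disjoint sets of parents. Along the final chain the constant is at most $16$. For agent $o$, let $\delta_l$ be the change in the $b(t,l)$-coordinate of $Px$. The $f(t+1,j)$-coordinate of $\varphi_o^t$ changes by at most $4\sum_{l<j}N^{-(j-1-l)}|\delta_l|$. By Young's convolution inequality, $\varphi_o^t$ is $8$-Lipschitz.

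\emph{Step 5: counting the queries of $o$.}
Suppose that Step 2 applies to this circuit. All $b(t,j)$ with $t\le T'$, and all $f(t,j)$ with $t<T'$, are ancestors of the last node, so they are opened. For $1\le t\le T'-2$ and $1\le j\le4m$, let $Q(t,j)$ be the first query of $o$ that opens $f(t+1,j)$. Call the pair $(t,j)$ \emph{late} if $Q(t,j)$ also touches $b(t,j)$.

If $(t,j)$ is late, then $Q(t,j)$ is preceded by an opening of $b(t,j)$ in $\cB$. Hence
\[
\theta(b(t+2,j))\ge\theta(f(t+1,j))+r\ge\theta(b(t,j))+2r .
\]
For fixed $j$, the sequence $\theta(b(t,j))$ is nondecreasing and lies in $[0,S]$, so its two-step increments sum to at most $2S$. Thus at most $S/r$ pairs with a given $j$ are late.

Pairs that are not late have distinct queries. Indeed, different values of $t$ concern different maps. For equal $t$ and $j<j'$, the query $Q(t,j')$ touches $b(t,j)$, which is a parent of $f(t+1,j')$, while $Q(t,j)$ does not. The query budget therefore gives $mT\ge4m(T'-2-S/r)$, so
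\begin{equation}\label{eq:count}
S\ge r(T/4-2)\ge rT/8 .
\end{equation}

\emph{Step 6: choice of $h$.}
For (a), if $k<36m$ then Step 3 already gives the claim. Otherwise take $h:=\lfloor k/(12m)\rfloor\ge3$. Then $\log N\le k/(6m)$ on the periodic network, and also on the fixed graph when $k\ge12m\log\tau$. So $(4m+\frac12)\log N\le\frac34k\le k-3$, which is~\eqref{eq:precision}. Now~\eqref{eq:count} gives $S=\Omega(\tau Tk/m)$. The larger of this bound and that of Step 3 proves (a).

For (b), take $h:=\lfloor T/(24m)\rfloor\ge3$. Then $\log N\le T/(12m)$ on the periodic network, and also on the fixed graph when $T\ge24m\log\tau$. So $4m\log N\le T/3\le T-T'-1$, and the last node has amplitude $\frac14$. Now~\eqref{eq:count} gives $S=\Omega(\tau T^2/m)$.
\end{proof}

\begin{corollary}[Price of decentralization]\label{cor:price}
Let $\tau\ge112$, $L\ge32$, $k\ge2\log L$ and $T\ge\max\{k,16\}$. In the worst case over networks and algorithms satisfying Assumptions~\ref{ass:lip} and~\ref{ass:net} and $\norm{\varphi^t}\le1$, the least number of rounds per step for a $2^{-k}$-execution is
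\begin{enumerate}
\item[(a)] $\Theta(\tau(\log L+k/m))$, if each agent may make $mT$ evaluations, with $m\ge5$;
\item[(b)] $\Theta(\tau\log L+\sqrt{\tau k})$, if each agent may make one evaluation per round.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), combine Theorem~\ref{th:lower}(a) with Theorem~\ref{th:main}(a) applied to $\lfloor m/5\rfloor$. For the upper bound in (b), apply Theorem~\ref{th:main}(a) with $m=\lceil\sqrt{\tau k}\rceil$ and spend one extra round on each evaluation. Conversely, a protocol with $RT$ rounds obeys the budget $m=\lceil R\rceil+1$. Theorem~\ref{th:lower}(a) gives $R=\Omega(\tau\log L)$, so $m=O(R)$. It also gives $R=\Omega(\tau k/m)$, so $R^2=\Omega(\tau k)$.
\end{proof}

\begin{remark}
These are worst-case statements. On a known fixed graph, exact averaging along a spanning tree costs a constant times the diameter per step, and this can be smaller than~\eqref{eq:price}. Accordingly, the number of agents in Step 6 is exponential in $k/m$, or in $T/m$. If only fixed graphs are allowed, our two bounds on the rounds per step match up to an additive term $O(\tau\log\tau)$, for $k\ge2\log(L\tau)$.
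\end{remark}

\section{A Consensus Building Block with Short Messages}\label{sec:block}

As written, Algorithm~\ref{alg} mixes $w$ real vectors at a time. However, each halving adds only one bit of precision to each of them. We now show that a constant number of bits per coordinate, offset and round is enough.

Consider a fixed graph, and set $\Lambda:=(I-W)\otimes I_d$ and $\tau:=\lceil16\sqrt\chi\rceil$. The block below is an averaged primal--dual iteration of the type in~\cite{cp}. It is combined with the quantization of differences, as in~\cite{carli,choco}.

The inputs are a vector $y^0$, a common bound $\Delta>0$ on $\norm{\Pi y^0}$, and a reference $\hat y^{-1}$ whose $i$th block is known to agent $i$ and its neighbors. Set $v^0:=0$ and $\sigma:=2\Delta/\sqrt{\tau d}$. For $r=0,\dots,\tau-1$, compute
\begin{equation}\label{eq:quant}
n^r=\operatorname{round}\Big(\frac{y^r+v^r-\hat y^{r-1}}\sigma\Big),\quad
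\hat y^r=\hat y^{r-1}+\sigma n^r,\quad
v^{r+1}=v^r-\Lambda\hat y^r,\quad
y^{r+1}=y^r+v^{r+1}.
\end{equation}
The output is $y':=\frac1\tau\sum_{r=1}^\tau y^r$. Rounding is coordinatewise, and agent $i$ broadcasts only the integer vector $n_i^r$. An integer $n$ is sent with a prefix code of $O(\log(2+n^2))$ bits.

\begin{lemma}\label{lem:block}
Iteration~\eqref{eq:quant} gives $Jy'=Jy^0$, $\norm{\Pi y'}\le\Delta/2$ and $\norm{\hat y^{\tau-1}-Jy^0}\le5\Delta$. The number of bits broadcast, averaged over the agents, is
\[
O\big(d\tau+d\log(2+\norm{y^0-\hat y^{-1}}/\Delta)\big).
\]
Without rounding, that is, with $\hat y^r=y^r+v^r$, the iteration satisfies Assumption~\ref{ass:net}.
\end{lemma}
\begin{proof}
The rounding error $b^r:=\hat y^r-y^r-v^r$ has $\norm{b^r}^2\le\Delta^2/\tau$. Since $J\Lambda=0$, we have $Jv^r=0$ and $Jy^r=Jy^0$. On the range of $\Pi$, let $M:=\Lambda^{-1}-I$, so that $0\preceq M\preceq\chi I$. The last two updates in~\eqref{eq:quant} imply
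\begin{equation}\label{eq:M}
M(v^{r+1}-v^r)=-\Pi(y^{r+1}+b^r).
\end{equation}
Let $Q_r:=\norm{\Pi y^r}^2+\ip{Mv^r}{v^r}$. Taking the inner product of~\eqref{eq:M} with $2v^{r+1}=2\Pi(y^{r+1}-y^r)$ gives
\[
Q_{r+1}+\norm{v^{r+1}}^2\le Q_r+2\norm{b^r}\norm{v^{r+1}}\le Q_r+\tfrac12\norm{v^{r+1}}^2+2\Delta^2/\tau .
\]
Hence $Q_r\le3\Delta^2$ for $r\le\tau$, and $\sum_{r\le\tau}\norm{v^r}^2\le6\Delta^2$. Summing~\eqref{eq:M} over $r$, we get
\[
\norm{\Pi y'}\le\frac{\norm{Mv^\tau}}\tau+\frac\Delta{\sqrt\tau}
\le\frac{\sqrt{3\chi}\,\Delta}\tau+\frac\Delta4\le\frac\Delta2 .
\]
Also $\norm{\hat y^{\tau-1}-Jy^0}\le(\sqrt3+\sqrt6+\frac14)\Delta\le5\Delta$. Without rounding, the same argument applies with $\Delta=\norm{\Pi y^0}$, and the agents need not know this number.

For $r\ge1$ we have $\sigma n^r=2v^r-v^{r-1}+b^r-b^{r-1}$. Therefore $\sum_{r\ge1}\norm{n^r}^2\le(3\sqrt6+2)^2\Delta^2/\sigma^2\le22\tau d$. For the first message, $\norm{n^0}^2/d=O(1+\tau\norm{y^0-\hat y^{-1}}^2/\Delta^2)$. The bit count follows from the concavity of the logarithm.
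\end{proof}

\begin{theorem}[Short messages]\label{th:bits}
On a fixed graph, the guarantees of Theorem~\ref{th:main}(a) hold with $\tau=\lceil16\sqrt\chi\rceil$ for an implementation that broadcasts $O(wd)$ bits per agent and round, on average over agents and rounds. Here $w\le\min\{m,k\}$.
\end{theorem}
\begin{proof}
All agents maintain the same number $\bV$. It starts at $1$, is multiplied by $\gamma$ after each sweep, and is replaced by $2\bV/\lambda+2\lambda^{w-1}$ at each shift. In position $j$, they implement $\Mix$ by $q$ runs of~\eqref{eq:quant} with bounds $\Delta_j,\Delta_j/2,\dots$, where $\Delta_j=2\lambda^{-j}\bV$. Each offset carries its latest $\hat y$ as the reference, also through shifts. Initial and newly appended offsets have reference zero.

The proof of Lemma~\ref{lem:sweep} uses $\Mix$ only through~\eqref{eq:mix}, which follows from~\eqref{eq:input} and Lemma~\ref{lem:block}. Thus $V\le\bV$ at all times. As in Theorem~\ref{th:main}(a), $\bV\le\lambda^w$ at each commit, so the output is a $2^{-k}$-execution.

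We claim that at the start of each $\Mix$, the input is within $O(\Delta_j/\lambda)$ of the reference. By~\eqref{eq:input}, it is enough to prove this for $c_j$ in place of the input. For an initial or newly appended offset, $\norm{c_j}\le1\le\Delta_j$.

For any other offset, let $c'$, $\Delta'$ and $\bV'$ be the values at its previous sweep. By~\eqref{eq:input} and Lemma~\ref{lem:block}, the reference is within $6\Delta'$ of $c'$. If there was no shift in between, then $c_j=c'$ and $\Delta'=\Delta_j/\gamma\le\Delta_j/\lambda$. If there was a shift, then $\bV\ge2\gamma\bV'/\lambda\ge\bV'$, so $\Delta'=2\lambda^{-j-1}\bV'\le\Delta_j/\lambda$. In this case also $\norm{c_j-c'}\le L^2a^j\gamma\bV'\le\Delta_j$, as in Lemma~\ref{lem:shift}. This proves the claim.

By Lemma~\ref{lem:block}, the first run in each $\Mix$ costs $O(d\tau+dq)$ bits per agent. In a later run with bound $\Delta$, the input is within $11\Delta$ of the reference, so the cost is $O(d\tau)$. A sweep therefore costs $O(wdq\tau)$ bits per agent over $q\tau$ rounds.
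\end{proof}

\section{An Accelerated Distributed Algorithm\\ for Aggregative Optimization}\label{sec:app}

To show how the framework is used, we take aggregative optimization with a linear aggregate:
\[
\min_x\ f(x):=\frac1N\sum_{i=1}^Nf_i\Big(x_i,\frac1N\sum_{l=1}^NA_lx_l\Big).
\]
Assume that each $A_i$ has operator norm at most one, each $\nabla f_i$ is $\beta$-Lipschitz, and $f$ is $\mu$-strongly convex with minimizer $x^\star$. The $f_i$ need not be convex. Then $\nabla f$ is $2\beta$-Lipschitz. Set $\kappa:=2\beta/\mu$; by decreasing $\mu$ we may assume $\kappa\ge4$. Linear convergence of distributed methods for this setup is shown in~\cite{lxh} and, with momentum, in~\cite{liu}. Our framework gives the accelerated rate directly.

Let the state of agent $i$ be $(x_i,x_i^-,s_i)$, and put $y_i:=x_i+\frac{\sqrt\kappa-1}{\sqrt\kappa+1}(x_i-x_i^-)$. Nesterov's method is~\eqref{eq:central} with period $p=2$ and the following maps, where $v$ denotes the second argument of $g_i^t$:
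\begin{align*}
\varphi_i^0&=A_iy_i, & g_i^0&=(x_i,\;x_i^-,\;v),\\
\varphi_i^1&=\tfrac1\beta\nabla_2f_i(y_i,s_i), & g_i^1&=\big(y_i-\tfrac1{2\beta}\nabla_1f_i(y_i,s_i)-\tfrac12A_i^\top v,\;x_i,\;0\big).
\end{align*}

\begin{corollary}
Under Assumption~\ref{ass:net}, Algorithm~\ref{alg} applied to these maps, with $q=q_0$ and a window $w=O(\log\kappa)$, converges to $x^\star$ with rate $1-1/(4\sqrt\kappa)$ per iteration. Reducing the error bound by a factor $\varepsilon\le\frac12$ takes $O(\tau\sqrt\kappa\log(1/\varepsilon))$ rounds. On a fixed graph this is $O(\sqrt{\kappa\chi}\log(1/\varepsilon))$.
\end{corollary}
\begin{proof}
Assumption~\ref{ass:lip} holds on the whole space with an absolute constant $L$. Let
\[
\Psi:=f(x)-f(x^\star)+\tfrac\mu2\norm{x+(\sqrt\kappa-1)(x-x^-)-x^\star}^2 .
\]
From any state, one exact iteration of Nesterov's method multiplies $\Psi$ by at most $1-1/\sqrt\kappa$~\cite[Ch.~4]{ast}. With $R:=\sqrt{2\Psi/\mu}$, we have $\norm{x-x^\star}\le R$, $\norm{x-x^-}\le2R$ and $\norm{y-x^\star}\le3R$. So one exact iteration moves the state by at most $7R+\norm s$. Moreover, $\norm{\nabla f}^2\le4\beta(f-f(x^\star))$ shows that $\sqrt{f-f(x^\star)}$ is $\sqrt\beta$-Lipschitz.

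Hence $U:=10\sqrt{\Psi/\mu}+\norm s$ satisfies the hypotheses of Theorem~\ref{th:rates}(a), with $K=O(\sqrt\kappa)$ and $\rho=1-1/(2\sqrt\kappa)$. The warm-up adds $O(\tau\log\kappa)$ rounds.
\end{proof}

\section{Conclusions}

Every centralized algorithm with Lipschitz updates can be executed by a network, and the worst-case cost of doing so is $\Theta(\tau(\log L+k/m))$ rounds per step. The first term is unavoidable. The second can be exchanged for local computation, at the rate achieved by running consensus on predicted aggregates. Stability and conditioning determine how far ahead the agents must look, but not how many rounds a step takes.

The results assume a common clock, Lipschitz updates and an average-preserving consensus routine. We have not treated asynchronous operation or unbalanced directed graphs. The additive gap $O(\tau\log\tau)$ for fixed graphs also remains open.

\appendix

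\subsection{Hidden Coordinates Cannot Be Guessed}

\begin{lemma}\label{lem:regular}
Consider a circuit with $n_c$ nodes, and let $n_0\ge64n_cN(mT+1)/\alpha_{\min}^2$. For every protocol with at most $mT$ queries per agent, the run on~\eqref{eq:hard} is regular with probability at least $\frac34$.
\end{lemma}
\begin{proof}
Fix a node $u$, the random bits of the protocol, and all $\omega_v$ with $v\ne u$. Define a \emph{blind} oracle from~\eqref{eq:hard} by deleting the summand $v=u$ and replacing $\psi(\omega_u^\top Px/\alpha_u)$ by zero. The run with this oracle, under the same query budget, does not depend on $\omega_u$. The true and blind oracles agree on every query that neither touches nor opens $u$.

The blind run has at most $N(mT+1)$ query points and final outputs. For each such point $x$, at most $16/\alpha_u^2$ coordinates of $Px$ exceed $\alpha_u/4$. Hence, with probability at least $1-1/(4n_c)$ over $\omega_u$, none of these points touches $u$. Assume this event.

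We show by induction on time that every query or final output $X$ of the true run that is not preceded by an opening of $u$ also occurs, with the same point, in the blind run. Let $Y$ be a query preceding $X$. Then $Y$ does not open $u$ and, by transitivity, is not preceded by an opening of $u$. By induction $Y$ occurs in the blind run, so it does not touch $u$. It therefore receives the same answer in both runs. Since $X$ is determined by the random bits and the answers to the queries preceding it, the claim follows.

In particular, no such $X$ touches $u$. A union bound over the nodes completes the proof.
\end{proof}

\subsection{Networks with Distant Minorities}

\begin{lemma}\label{lem:net}
Let $h\ge3$ and $s\ge1$ be integers. There is a fixed graph with $N=s(2^h-1)$ and $\chi\le49s^2$, and there is a periodic network with $N=2^h-1$, with the following properties. Both satisfy Assumption~\ref{ass:net} with $\tau=112s$. Both contain disjoint sets $\cA,\cB$ with $|\cA|\ge2^{-h}N$ and $|\cB|\ge N/2$, such that every chain of messages between them takes at least $(h-2)s$ rounds.
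\end{lemma}
\begin{proof}
Take layers $l=0,\dots,hs-1$ with $n_l:=2^{\lfloor l/s\rfloor}$ agents. Join every agent of layer $l$ to every agent of layer $l+1$ with weight $1/(4n_{l+1})$, and let $I-W$ be the weighted Laplacian. All weighted degrees lie in $[\frac18,\frac12]$, so $W$ is stochastic and $0\preceq W\preceq I$. Let $\cA$ be the first $s$ layers and $\cB$ the last $s$ layers. They contain $s$ and $s2^{h-1}$ agents, and their distance is $(h-2)s+1$.

A zero-sum vector supported on one layer is an eigenvector of $I-W$. Its eigenvalue is the weighted degree in that layer, which is at least $\frac18$. It remains to treat vectors $y$ with a constant value $y_l$ on each layer. Let $\delta_l:=\sqrt{n_l}\,|y_{l+1}-y_l|$, so that $y^\top(I-W)y=\frac14\sum_l\delta_l^2$. Then
\[
\sqrt{n_l}\,|y_l-y_{hs-1}|\le\sum_{j\ge l}2^{-\lfloor(j-l)/s\rfloor/2}\delta_j .
\]
The kernel on the right sums to at most $s/(1-2^{-1/2})\le\frac72s$. By Young's convolution inequality,
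\[
\sum_ln_l(y_l-y_{hs-1})^2\le49s^2\,y^\top(I-W)y .
\]
The left side is at least the squared distance of $y$ from the constant vectors. Hence $\chi\le49s^2$, and Lemma~\ref{lem:block} gives a halving routine of at most $112s$ rounds.

For the periodic network, take the graph just built with $s$ replaced by $1$, together with its sets $\cA$ and $\cB$. Activate its edges only in rounds divisible by $s$. Any $112s$ consecutive rounds contain $112$ active ones, which suffice for a halving. A chain between $\cA$ and $\cB$ uses at least $h-1$ active rounds, so it takes at least $(h-2)s$ rounds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{cmn} G.~Carnevale, N.~Mimmo, and G.~Notarstefano, ``A unifying system theory framework for distributed optimization and games,'' arXiv:2401.12623, 2024.
\bibitem{cbsnc} G.~Carnevale, N.~Bastianello, L.~Schenato, G.~Notarstefano, and R.~Carli, ``Timescale separation through the lens of operator theory,'' arXiv:2608.02443, 2026.
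\bibitem{vsl} B.~Van Scoy and L.~Lessard, ``A universal decomposition for distributed optimization algorithms,'' \emph{IEEE Control Syst. Lett.}, vol.~6, 2022.
\bibitem{dot} X.~Li, M.~Meng, and L.~Xie, ``DOT and DOP: Linearly convergent algorithms for finding fixed points of multi-agent operators,'' arXiv:2008.06636, 2020.
\bibitem{jxm} D.~Jakoveti\'c, J.~Xavier, and J.~M.~F. Moura, ``Fast distributed gradient methods,'' \emph{IEEE Trans. Autom. Control}, vol.~59, 2014.
\bibitem{rogozin} A.~Rogozin, V.~Lukoshkin, A.~Gasnikov, D.~Kovalev, and E.~Shulgin, ``Towards accelerated rates for distributed optimization over time-varying networks,'' arXiv:2009.11069, 2020.
\bibitem{mudag} H.~Ye, L.~Luo, Z.~Zhou, and T.~Zhang, ``Multi-consensus decentralized accelerated gradient descent,'' \emph{J. Mach. Learn. Res.}, vol.~24, 2023.
\bibitem{scaman} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e, ``Optimal algorithms for smooth and strongly convex distributed optimization in networks,'' in \emph{ICML}, 2017.
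\bibitem{ksr} D.~Kovalev, A.~Salim, and P.~Richt\'arik, ``Optimal and practical algorithms for smooth and strongly convex decentralized optimization,'' in \emph{NeurIPS}, 2020.
\bibitem{kgrg} D.~Kovalev, E.~Gasanov, P.~Richt\'arik, and A.~Gasnikov, ``Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks,'' arXiv:2106.04469, 2021.
\bibitem{wr} E.~Lelarasmee, A.~E. Ruehli, and A.~L. Sangiovanni-Vincentelli, ``The waveform relaxation method for time-domain analysis of large scale integrated circuits,'' \emph{IEEE Trans. Comput.-Aided Design}, vol.~1, 1982.
\bibitem{parareal} J.-L. Lions, Y.~Maday, and G.~Turinici, ``R\'esolution d'EDP par un sch\'ema en temps `parar\'eel','' \emph{C. R. Acad. Sci. Paris S\'er. I}, vol.~332, 2001.
\bibitem{shih} A.~Shih, S.~Belkhale, S.~Ermon, D.~Sadigh, and N.~Anari, ``Parallel sampling of diffusion models,'' in \emph{NeurIPS}, 2023.
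\bibitem{diehl} M.~Diehl, H.~G. Bock, and J.~P. Schl\"oder, ``A real-time iteration scheme for nonlinear optimization in optimal feedback control,'' \emph{SIAM J. Control Optim.}, vol.~43, 2005.
\bibitem{online} K.~S. Trivedi and M.~D. Ercegovac, ``On-line algorithms for division and multiplication,'' \emph{IEEE Trans. Comput.}, vol.~C-26, 1977.
\bibitem{woodworth} B.~Woodworth, J.~Wang, A.~Smith, B.~McMahan, and N.~Srebro, ``Graph oracle models, lower bounds, and gaps for parallel stochastic optimization,'' in \emph{NeurIPS}, 2018.
\bibitem{kia} S.~S. Kia, B.~Van Scoy, J.~Cort\'es, R.~A. Freeman, K.~M. Lynch, and S.~Mart\'inez, ``Tutorial on dynamic average consensus,'' \emph{IEEE Control Syst. Mag.}, vol.~39, 2019.
\bibitem{cp} A.~Chambolle and T.~Pock, ``A first-order primal-dual algorithm for convex problems with applications to imaging,'' \emph{J. Math. Imaging Vision}, vol.~40, 2011.
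\bibitem{carli} R.~Carli, F.~Bullo, and S.~Zampieri, ``Quantized average consensus via dynamic coding/decoding schemes,'' \emph{Int. J. Robust Nonlinear Control}, vol.~20, 2010.
\bibitem{choco} A.~Koloskova, S.~U. Stich, and M.~Jaggi, ``Decentralized stochastic optimization and gossip algorithms with compressed communication,'' in \emph{ICML}, 2019.
\bibitem{lxh} X.~Li, L.~Xie, and Y.~Hong, ``Distributed aggregative optimization over multi-agent networks,'' \emph{IEEE Trans. Autom. Control}, vol.~67, 2022.
\bibitem{liu} J.~Liu, S.~Chen, S.~Cai, and C.~Xu, ``Accelerated distributed aggregative optimization,'' arXiv:2304.08051, 2023.
\bibitem{ast} A.~d'Aspremont, D.~Scieur, and A.~Taylor, ``Acceleration methods,'' \emph{Found. Trends Optim.}, vol.~5, 2021.
\end{thebibliography}

\end{document}
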